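\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\title{\bf Volumes of eigenform loci and the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\ratls}{\mathbb{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ord}{\mathcal{O}_D}
\newcommand{\F}{\mathcal{F}_D}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Bainbridge's formula for the volumes of the genus two
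  eigenform loci.  The proof applies the Poincar\'e--Lelong formula to Riemann's theta
  function and one of its derivatives, and it needs no compactification of the Hilbert
  modular surface.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $D\equiv 0$ or $1\pmod 4$ be a positive integer which is not a square, and let
$\ord$ be the quadratic order of discriminant $D$.  The \emph{eigenform locus}
$\Omega_1E_D$ consists of the pairs $(X,\omega)$, where $X$ is a genus two Riemann
surface whose Jacobian has real multiplication by $\ord$, and $\omega$ is an eigenform
of area one.  Dividing by rotations of $\omega$ gives a dense open subset of the Hilbert
modular surface $X_D$.

McMullen showed that $\SL_2\reals$ preserves $\Omega_1E_D$.  The orbits project to the
leaves of a foliation $\F$, and Lebesgue measure in the relative period of $\omega$ is a
transverse measure for $\F$.  Multiplying it by hyperbolic area along the leaves gives a
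measure $\mu_D$ on $X_D$ (see \S\ref{sec:rm} for details).  Let $\mu_D^1$ be the
rotation-invariant measure on $\Omega_1E_D$ which projects to $\mu_D$.

We will give a new proof of the main result of \cite{bainbridge10}:

\begin{theorem}[Bainbridge]
  \label{thm:volume}
  For every nonsquare discriminant $D$,
  \begin{equation*}
    \mu_D^1(\Omega_1E_D) = 4\pi\chi(X_D),
  \end{equation*}
  where $\chi$ is the orbifold Euler characteristic.
\end{theorem}

\begin{remark}
  We do not assume that $D$ is fundamental, nor that $\mu_D$ is known to be finite.
\end{remark}

\paragraph{A potential for the foliation.}

The surface $X_D$ is a quotient of $\half\times\half$, so it carries the two forms
\begin{equation*}
  \omega_j = \frac{1}{2\pi}\frac{dx_j\wedge dy_j}{y_j^2}, \qquad j=1,2.
\end{equation*}
The measured foliation $\F$ can be regarded as a current $T$.  In \S\ref{sec:potential},
we compare $T$ with these forms by means of an explicit function $\Psi$:

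\begin{theorem}
  \label{thm:potential}
  There are a positive $(1,1)$-current $T$ and a locally integrable function $\Psi$ on
  $X_D$ such that
  \begin{equation*}
    \mu_D = 2\pi\, T\wedge\omega_1
    \quad\text{and}\quad
    T = \omega_1 + 2\omega_2 + 2\,dd^c\Psi.
  \end{equation*}
\end{theorem}

\paragraph{Integration by parts.}

If $X_D$ were compact, Stokes' Theorem would now dispose of the term $dd^c\Psi$.  We
show in \S\ref{sec:parts} that positivity of $T$ is enough to rule out any contribution
from the cusps:

\begin{theorem}
  \label{thm:parts}
  Let $\Phi$ be a real, locally integrable function on $X_D$, and let
  $k_1,k_2\in\reals$.  If the current $S=k_1\omega_1+k_2\omega_2+dd^c\Phi$ is positive,
  then
  \begin{equation*}
    \int_{X_D} S\wedge\omega_1 = k_2\,\chi(X_D).
  \end{equation*}
\end{theorem}

Theorem~\ref{thm:volume} is the case $S=T$.

\paragraph{Outline of proof of Theorem~\ref{thm:volume}.}

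There are three steps.

\begin{enumerate}
\item A point of $X_D$ is an Abelian surface with eigenforms $du_1$ and $du_2$, and the
  curve $X$ is its theta divisor $\{\theta=0\}$.  The zeros of $\omega=du_1$ sweep out
  the surface
  \begin{equation*}
    Z=\{\theta=\partial\theta/\partial u_2=0\}
  \end{equation*}
  in the family of Abelian surfaces.  In \S\ref{sec:zeros}, we obtain $T$ by pushing
  forward a smooth form from $Z$.
\item In \S\ref{sec:potential}, we apply the Poincar\'e--Lelong formula once to each of
  the two equations of $Z$.  This gives Theorem~\ref{thm:potential}.
\item Near a cusp, the averages of the potential over real translations are convex, up
  to a logarithmic term.  In \S\ref{sec:parts}, we use this to bound them, which
  justifies integrating by parts.
\end{enumerate}

\paragraph{Notation.}

Points of $\half^2=\half\times\half$ are written $z=(z_1,z_2)$, with $z_j=x_j+iy_j$.
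Vectors in $\cx^2$ are multiplied and divided coordinatewise, and $\Tr w=w_1+w_2$.

We set $dd^c=\frac{i}{\pi}\partial\bar\partial$, and we write $[V]$ for the current of
integration over $V$.  The \emph{Poincar\'e--Lelong formula} \cite[Chapter~3]{gh} says
that if $F\not\equiv0$ is holomorphic on a connected complex manifold, then $\log|F|$ is
locally integrable and $dd^c\log|F|=[\divisor F]$.

\paragraph{Notes and references.}

The foliation $\F$ and its measure are due to McMullen
\cite{mcmullen03,mcmullen07a,mcmullen07b}.  Theorem~\ref{thm:volume} was a conjecture of
Mirzakhani.  Bainbridge proved it in \cite{bainbridge10} by extending $\F$ to a closed
current on the compactification of $X_D$ built in \cite{bainbridge07}.  He then
intersected this current with the double zero locus, the product locus, and each
boundary curve, and he used the classes of the first two, also found in
\cite{bainbridge07}.  We keep his starting point, that the volume is the pairing of $\F$
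with $2\pi\omega_1$, but we use no theorem proved in either paper.  He went on to count
billiard paths in L-shaped tables by combining the volume with Siegel--Veech integrals
and equidistribution.  Those steps do not depend on how the volume is found, and we do
not revisit them.

Two other works are close to ours.  M\"oller and Zagier \cite{mz} showed that the values
of $\partial\theta/\partial u_2$ at the odd two-torsion points cut out the double zero
locus, and they expressed the quadratic differential defining the transverse measure
through theta series.  Our use of this derivative comes from them.  Nguyen \cite{nguyen}
wrote the volumes of certain Prym eigenform loci in genus three as integrals of a closed
$(2,2)$-form over the divisor of zeros in the universal curve, and he evaluated these on
a compactification.  Proposition~\ref{prop:pushforward} is the same idea in genus two.

The forms $\beta_j$ below are the two eigencomponents of the Betti form of Mok
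\cite{mok}.  The norm $\|\theta\|$ and its characterization by curvature and $L^2$-norm
are as in Faltings \cite{faltings}.  The first term of $\Psi$ is, up to an additive
constant, the invariant $H$ studied in \cite{wilms}, and an integral over the theta
divisor resembling the second term appears in \cite{dejong}.  The convexity of torus
averages of plurisubharmonic functions is classical, and Lemma~\ref{lem:average} is
modeled on the Koecher principle.

\section{Real multiplication}
\label{sec:rm}

In this section, we collect the standard facts that we need about Hilbert modular
surfaces and theta divisors.  We then write $\mu_D$ in coordinates.

\paragraph{Hilbert modular surfaces.}

Embed $K=\ratls(\sqrt D)$ in $\reals^2$ by its two real places, $a\mapsto(a_1,a_2)$.
Then $\ord$ is a lattice of covolume $\sqrt D$, and its dual lattice is
$\ord^\vee=\ord/\sqrt D$.  The group $\SL_2K$ acts on $\half^2$ by
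$z\mapsto(az+b)/(cz+d)$, preserving $\omega_1$ and $\omega_2$.  We have
$X_D=\half^2/\Gamma$, where
\begin{equation*}
  \Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2K :
    a,d\in\ord,\ b\in\sqrt D\,\ord,\ c\in\ord^\vee\right\}\Big/\pm1.
\end{equation*}
Functions, measures, and currents on $X_D$ are identified with $\Gamma$-invariant ones
on $\half^2$, and integrals over $X_D$ are taken over a fundamental domain.

The following facts hold for any group commensurable with the Hilbert modular group of
$K$; see \cite[\S1]{hirzebruch} and \cite[Chapters I and IV]{vdg}.

\begin{theorem}
  \label{thm:hilbert}
  We have $\chi(X_D)=\int_{X_D}\omega_1\wedge\omega_2$.  For all large $r$, the surface
  $X_D$ is the disjoint union of a compact set and finitely many cusp neighborhoods.
  After a change of coordinates in $\SL_2K$, each of these is the quotient of
  $\{y_1y_2>r\}$ by the group generated by a lattice $M\subset\reals^2$ of translations
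  and one map
  \begin{equation*}
    z\mapsto(\lambda z_1,\lambda^{-1}z_2)+v, \qquad \lambda>1,\quad v\in\reals^2,
  \end{equation*}
  which normalizes $M$.
\end{theorem}

\paragraph{Abelian surfaces.}

For $z\in\half^2$, let
\begin{equation*}
  A_z=\cx^2/(\ord+\ord^\vee z).
\end{equation*}
These tori are the fibers of a proper holomorphic submersion $\Pi\colon\bA\to\half^2$.
The order $\ord$ acts on $A_z$ with eigenforms $du_1$ and $du_2$, where $u=(u_1,u_2)$ is
the coordinate on $\cx^2$.  Write $u=s+tz$ with $s,t\in\reals^2$, and define
\begin{equation}
  \label{eq:betti}
  \beta_j = ds_j\wedge dt_j
  = \frac{i}{2y_j}(du_j-t_j\,dz_j)\wedge\overline{(du_j-t_j\,dz_j)}.
\end{equation}
The first expression shows that $\beta_j$ is a closed form on $\bA$ with
$\beta_j\wedge\beta_j=0$.  The second shows that it is semipositive of type $(1,1)$.
The restriction of $\beta_1+\beta_2$ to $A_z$ is a principal polarization.

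\paragraph{Theta divisors.}

In these coordinates, Riemann's theta function is
\begin{equation*}
  \theta(z,u)=\sum_{n\in\ord^\vee}e^{\pi i\Tr(n^2z+2nu)}.
\end{equation*}
We read off from the series that $\theta$ is even in $u$, and that
\begin{gather}
  \label{eq:quasiperiodic}
  \theta(z,u+a+bz)=e^{-\pi i\Tr(b^2z+2bu)}\,\theta(z,u)
  \quad\text{for } a\in\ord,\ b\in\ord^\vee,\\
  \label{eq:heat}
  \frac{\partial^2\theta}{\partial u_2^2}=4\pi i\,\frac{\partial\theta}{\partial z_2}.
\end{gather}
Let $\Theta\subset\bA$ be the divisor of $\theta$, and let $\Theta_z\subset A_z$ be its
fiber.  We use the following classical facts, for which see \cite[Chapters 4 and 11]{bl}.

\begin{theorem}
  \label{thm:thetadivisor}
  Up to translation, $\Theta_z$ is the only effective divisor on $A_z$ in the class of
  $\beta_1+\beta_2$.  Either $\Theta_z$ is a smooth genus two curve with Jacobian $A_z$,
  or $A_z$ is a product $E\times E'$ of elliptic curves and $\Theta_z$ is a translate of
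  $(E\times0)+(0\times E')$.
\end{theorem}

Since $\ord$ and $\ord^\vee$ are dual lattices, we have
\begin{equation}
  \label{eq:mass}
  \int_{\Theta_z}\beta_1=\int_{A_z}\beta_1\wedge\beta_2=1.
\end{equation}

\paragraph{Eigenform locus.}

Let $\Omega E_D(1,1)$ be the space of genus two eigenforms for $\ord$ which have two
simple zeros.  Let $U\subset\half^2$ be the set of $z$ such that $\Theta_z$ is smooth
and $du_1$ has two simple zeros on it.  The definition of $\mu_D$ rests on:

\begin{theorem}[\cite{mcmullen03,mcmullen07a}]
  \label{thm:eigenforms}
  The complement of $U$ is an analytic curve, and the map $z\mapsto(\Theta_z,du_1)$
  identifies $U/\Gamma$ with $\Omega E_D(1,1)/\cx^*$.  The locus $\Omega E_D(1,1)$ is
  $\GL_2^+\reals$-invariant.
\end{theorem}

The orbits project to the leaves of $\F$.  Each leaf is covered by
$\cx^*\backslash\GL_2^+\reals\cong\half$, and we give it the metric of curvature $-1$.

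\paragraph{Transverse measure.}

Locally on $U$, choose a continuously varying path on $\Theta_z$ from one zero $p'$ of
$du_1$ to the other zero $p$.  Define the relative period $f$, and real functions
$\sigma$ and $\tau$, by
\begin{equation*}
  f=\int_{p'}^{p}du_1=\sigma+\tau z_1.
\end{equation*}
The absolute periods of $du_1$ are the numbers $a_1+b_1z_1$ with $a\in\ord$ and
$b\in\ord^\vee$, so they are constant on the slices $z_1=\mathrm{const}$.  On these
slices, the transverse measure to $\F$ is by definition
\begin{equation}
  \label{eq:transverse}
  \frac{\frac i2\,df\wedge d\bar f}{\Area(\Theta_z,du_1)}.
\end{equation}
The measure $\mu_D$ is the product of \eqref{eq:transverse} with leafwise area, extended
by zero outside $U$.  This is the normalization of \cite{bainbridge10}.

\begin{prop}
  \label{prop:coordinates}
  On $U$, we have $\mu_D=2\pi\,d\sigma\wedge d\tau\wedge\omega_1$.
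\end{prop}

\begin{proof}
  The pair $(z_1,f)$ determines all absolute and relative periods of $du_1$.  Periods
  are local coordinates on a stratum \cite{veech}, so $(z_1,f)$ are local coordinates on
  $U$.  An element $g\in\GL_2^+\reals$ acts real-linearly on periods.  If $g$ is close to
  the identity and fixes $1\in\cx$, it therefore sends $(z_1,\sigma+\tau z_1)$ to
  $(g(z_1),\sigma+\tau g(z_1))$.  Thus the leaves of $\F$ are locally the level sets of
  $(\sigma,\tau)$, and $z_1$ maps them locally isometrically to $\half$.  The leafwise
  area form is then $2\pi\omega_1$.

  By \eqref{eq:betti} and \eqref{eq:mass}, $\Area(\Theta_z,du_1)=y_1$.  So
  \eqref{eq:transverse} is equal to $d\sigma\wedge d\tau$.
\end{proof}

\section{Zeros of the eigenform}
\label{sec:zeros}

In this section, we find equations for the zeros of the eigenform and use them to define
the current $T$.

\paragraph{Derivative of $\theta$.}

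Let $\theta'=\partial\theta/\partial u_2$.  Differentiating \eqref{eq:quasiperiodic}
shows that along $\{\theta=0\}$, the function $\theta'$ obeys the same transformation
law as $\theta$.  In particular, its zeros on $\Theta$ are well defined.

\begin{lemma}
  \label{lem:zeros}
  The divisor $\Theta$ is smooth.  On the smooth part of each $\Theta_z$, the function
  $\theta'$ and the form $du_1$ have the same divisor, and this divisor is finite.
\end{lemma}

\begin{proof}
  On the smooth part of $\Theta_z$, the vector $(\theta',-\partial\theta/\partial u_1)$
  is locally a nonvanishing holomorphic tangent field.  The value of $du_1$ on it is
  $\theta'$, so the two divisors agree.  If $\Theta_z$ is smooth, then $du_1$ is a
  nonzero form on it, because $A_z$ is its Jacobian.

  Suppose instead that $A_z=E\times E'$.  The tangent lines of $E$ and $E'$ each contain
  a nonzero lattice vector $a+bz$.  Its first coordinate $a_1+b_1z_1$ is nonzero, since
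  $z_1\notin\reals$ and $a\mapsto a_1$ is injective on $K$.  So neither line is the
  $u_2$-axis, and $du_1$ has no zeros on either component of $\Theta_z$.

  It remains to check that $d\theta\neq0$ at the node of such a fiber.  There the
  quadratic part of $\theta(z,\cdot)$ is a product of linear forms defining the two
  tangent lines.  Neither form vanishes on the $u_2$-axis, so
  $\partial^2\theta/\partial u_2^2\neq0$.  Then $\partial\theta/\partial z_2\neq0$ by
  \eqref{eq:heat}.
\end{proof}

\paragraph{$\F$ as a current.}

By Lemma~\ref{lem:zeros}, $\theta'$ defines a divisor $Z$ on the threefold $\Theta$, and
$Z$ meets each fiber of $\Pi$ in a finite set.  Define
\begin{equation*}
  T=2\,\Pi_*(\beta_1\wedge[Z]).
\end{equation*}
Since $\beta_1$ is semipositive, $T$ is a positive $(1,1)$-current on $\half^2$.

\begin{prop}
  \label{prop:pushforward}
  As measures on $\half^2$, we have $\mu_D=2\pi\,T\wedge\omega_1$.
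\end{prop}

\begin{proof}
  The part of $Z$ lying over the curve $\half^2\setminus U$ has dimension at most one,
  so it is a null set in the surface $Z$.  Thus $T\wedge\omega_1$ has no mass outside
  $U$.  By Proposition~\ref{prop:coordinates}, it is enough to show that
  $T=d\sigma\wedge d\tau$ on $U$.

  Locally on $U$, Lemma~\ref{lem:zeros} shows that $Z$ is the sum of the two holomorphic
  sections $p$ and $p'$, each with multiplicity one.  The involution $u\mapsto-u$
  preserves $\Theta_z$ and negates $du_1$, so $du_1$ vanishes to even order at its fixed
  points.  It therefore exchanges the two simple zeros, and $p'=-p$.

  Lift $p$ to a map $s+tz$ with values in $\cx^2$.  Then $f$ differs from
  $2(s_1+t_1z_1)$ by an absolute period $a_1+b_1z_1$, where $a$ and $b$ are locally
  constant.  Hence $d\sigma=2\,ds_1$ and $d\tau=2\,dt_1$, and
  \begin{equation*}
    T=2\bigl(p^*\beta_1+(-p)^*\beta_1\bigr)=4\,ds_1\wedge dt_1=d\sigma\wedge d\tau.
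    \qedhere
  \end{equation*}
\end{proof}

\section{A potential for $\F$}
\label{sec:potential}

In this section, we construct the function $\Psi$ and prove
Theorem~\ref{thm:potential}.

\paragraph{Norms.}

By \eqref{eq:quasiperiodic}, the formulas
\begin{align*}
  \|\theta\| &= y_1^{1/4}y_2^{1/4}\,e^{-\pi\Tr(t^2y)}\,|\theta|, \\
  \|\theta'\| &= y_1^{1/4}y_2^{3/4}\,e^{-\pi\Tr(t^2y)}\,|\theta'|
\end{align*}
define functions on $\bA$ and on $\Theta$ respectively.  Their logarithms are locally
integrable on these manifolds.  By Fubini's Theorem,
\begin{equation}
  \label{eq:psi}
  \Psi(z)=\int_{A_z}\log\|\theta\|\;\beta_1\wedge\beta_2
  +\int_{\Theta_z}\log\|\theta'\|\;\beta_1
\end{equation}
is a locally integrable function on $\half^2$.

\begin{lemma}
  \label{lem:invariant}
  The function $\Psi$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
  Parseval's identity in the variable $s$ gives
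  \begin{equation}
    \label{eq:parseval}
    \int_{A_z}\|\theta\|^2\,\beta_1\wedge\beta_2
    =\sqrt{Dy_1y_2}\int_{\reals^2}e^{-2\pi\Tr(t^2y)}\,dt_1\,dt_2=\frac{\sqrt D}{2},
  \end{equation}
  which does not depend on $z$.

  Let $\gamma\in\Gamma$ have bottom row $(c,d)$.  The map $u\mapsto u/(cz+d)$ induces an
  isomorphism $\phi\colon A_z\to A_{\gamma z}$.  It preserves the two coordinate
  directions and the forms $|du_j|^2/y_j$, hence also the $\beta_j$.  By
  Theorem~\ref{thm:thetadivisor}, we may compose $\phi$ with a translation so that
  $\phi(\Theta_z)=\Theta_{\gamma z}$.

  On each fiber, $dd^c\log\|\theta\|=[\Theta_z]-\beta_1-\beta_2$ by the
  Poincar\'e--Lelong formula.  So $\log\|\theta\|\circ\phi-\log\|\theta\|$ is
  pluriharmonic on the compact manifold $A_z$.  It is therefore constant, and the
  constant is zero by \eqref{eq:parseval}.  Thus $\phi$ preserves $\|\theta\|$.  It also
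  preserves $\|\theta'\|$, because for $u\in\Theta_z$,
  \begin{equation*}
    \|\theta'\|(u)=\lim_{w\to0}\frac{\sqrt{y_2}}{|w|}\,\|\theta\|(u_1,u_2+w).
  \end{equation*}
  Each integral in \eqref{eq:psi} then has the same value at $z$ and at $\gamma z$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:potential}.}

Since $t_j^2y_j=(\IM u_j)^2/y_j$, direct differentiation gives
\begin{equation*}
  dd^c(\pi t_j^2y_j)=\beta_j \quad\text{and}\quad dd^c\log y_j=-\omega_j
\end{equation*}
on $\half^2\times\cx^2$.  The Poincar\'e--Lelong formula on the manifolds $\bA$ and
$\Theta$ then reads
\begin{alignat*}{2}
  dd^c\log\|\theta\| &= [\Theta]-\beta_1-\beta_2-\tfrac14\omega_1-\tfrac14\omega_2
  &\quad&\text{on $\bA$},\\
  dd^c\log\|\theta'\| &= [Z]-\beta_1-\beta_2-\tfrac14\omega_1-\tfrac34\omega_2
  &\quad&\text{on $\Theta$}.
\end{alignat*}
We have $\Psi=\Pi_*G$, where $G$ is the current on $\bA$ given by
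\begin{equation*}
  G=\log\|\theta\|\;\beta_1\wedge\beta_2+\log\|\theta'\|\;\beta_1\wedge[\Theta].
\end{equation*}
Recall that the $\beta_j$ are closed $(1,1)$-forms with $\beta_j\wedge\beta_j=0$.  In
$dd^cG$, the term $\beta_1\wedge\beta_2\wedge[\Theta]$ occurs twice with opposite signs,
and we are left with
\begin{equation*}
  dd^cG=\beta_1\wedge[Z]
  -\tfrac14(\omega_1+\omega_2)\wedge\beta_1\wedge\beta_2
  -\tfrac14(\omega_1+3\omega_2)\wedge\beta_1\wedge[\Theta].
\end{equation*}
As $\Pi$ is proper and holomorphic, $\Pi_*$ commutes with $dd^c$.  Applying $\Pi_*$ and
using \eqref{eq:mass}, we obtain
\begin{equation*}
  dd^c\Psi=\tfrac12T-\tfrac14(\omega_1+\omega_2)-\tfrac14(\omega_1+3\omega_2).
\end{equation*}
That is, $T=\omega_1+2\omega_2+2\,dd^c\Psi$.  By Lemma~\ref{lem:invariant}, both $\Psi$
and $T$ descend to $X_D$.  The formula for $\mu_D$ is
Proposition~\ref{prop:pushforward}.
\qed

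\section{Integration by parts}
\label{sec:parts}

In this section, we prove Theorem~\ref{thm:parts} and deduce Theorem~\ref{thm:volume}.
Let $\Phi$, $k_1$, $k_2$, and $S$ be as in Theorem~\ref{thm:parts}.

\paragraph{Averages at a cusp.}

Fix a cusp, with coordinates, lattice $M$, and multiplier $\lambda$ as in
Theorem~\ref{thm:hilbert}.  Put $N=y_1y_2$, and let
\begin{equation*}
  \Sigma=\{y\in\reals_+^2 : 1\leq y_1/y_2<\lambda^2\}.
\end{equation*}
The conditions $x\in\reals^2/M$, $y\in\Sigma$, and $N>r$ describe a fundamental domain
for the cusp neighborhood.  Let $m(y)$ be the average of $\Phi(x+iy)$ over
$x\in\reals^2/M$.  This function is locally integrable on the whole quadrant
$\reals_+^2$, and it is invariant under $\delta(y)=(\lambda y_1,\lambda^{-1}y_2)$.

\begin{lemma}
  \label{lem:average}
  There is a constant $C$ such that $|m(y)|\leq C\sqrt N$ for almost every $y\in\Sigma$
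  with $N\geq1$.
\end{lemma}

\begin{proof}
  Let $k=\max(k_1,k_2)$ and $h=m-k\log N$.  It is enough to prove the bound for $h$.
  The current
  \begin{equation*}
    dd^c(\Phi-k\log N)=S+(k-k_1)\omega_1+(k-k_2)\omega_2
  \end{equation*}
  is positive, and averaging it over $\reals^2/M$ shows that $dd^ch$ is positive.  Since
  $h$ depends only on $y$, this says that its Hessian in $y$ is nonnegative as a
  distribution.  After a change on a null set, $h$ is therefore a convex function on
  $\reals_+^2$.  In particular, it is continuous.

  The function $h$ is $\delta$-invariant, and the hyperbola $N=1$ is compact modulo
  $\delta$.  So $h$ is bounded on this hyperbola.  Every point with $N>1$ lies on a chord
  of the hyperbola, so by convexity $h$ is bounded above on $\{N\geq1\}$.

  On the other hand, a convex function is bounded below by an affine function.  On
  $\Sigma$ we have $y_1,y_2\leq\lambda\sqrt N$, which gives $h\geq-C\sqrt N$ when
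  $N\geq1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:parts}.}

Choose a smooth nonincreasing function $\rho$ which equals $1$ on $(-\infty,1]$ and $0$
on $[2,\infty)$.  For large $R$, let $\rho_R$ be equal to $\rho(N/R)$ on each cusp
neighborhood and to $1$ on the rest of $X_D$.  This function is smooth and has compact
support.  Since $\omega_1$ is closed and $\omega_1\wedge\omega_1=0$,
\begin{equation}
  \label{eq:cutoff}
  \int_{X_D}\rho_R\,S\wedge\omega_1
  =k_2\int_{X_D}\rho_R\,\omega_1\wedge\omega_2
  +\int_{X_D}\Phi\,dd^c\rho_R\wedge\omega_1.
\end{equation}
The last integrand vanishes outside the cusp neighborhoods.  In each of them,
\begin{equation*}
  dd^c\rho_R\wedge\omega_1
  =y_2^2\,\frac{\partial^2\rho_R}{\partial y_2^2}\;\omega_1\wedge\omega_2
  =\frac{\rho''(N/R)}{4\pi^2R^2}\;dx_1\wedge dy_1\wedge dx_2\wedge dy_2.
\end{equation*}
The coefficient does not depend on $x$, so integrating first over $\reals^2/M$ replaces
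$\Phi$ by a constant multiple of $m$.  The remaining integral is over
$\Sigma\cap\{R\leq N\leq2R\}$, which has Euclidean area $R\log\lambda$.  By
Lemma~\ref{lem:average}, the last term of \eqref{eq:cutoff} is
\begin{equation*}
  O(R^{1/2}\cdot R^{-2}\cdot R)=O(R^{-1/2}).
\end{equation*}

Now let $R\to\infty$.  The functions $\rho_R$ increase to $1$, and the measures
$S\wedge\omega_1$ and $\omega_1\wedge\omega_2$ are positive.  By monotone convergence
and Theorem~\ref{thm:hilbert}, equation \eqref{eq:cutoff} becomes
$\int_{X_D}S\wedge\omega_1=k_2\,\chi(X_D)$.
\qed

\paragraph{Proof of Theorem~\ref{thm:volume}.}

By Theorem~\ref{thm:potential}, we may apply Theorem~\ref{thm:parts} with $S=T$,
$\Phi=2\Psi$, and $(k_1,k_2)=(1,2)$.  This gives
\begin{equation*}
  \mu_D^1(\Omega_1E_D)=\mu_D(X_D)=2\pi\int_{X_D}T\wedge\omega_1=4\pi\chi(X_D),
\end{equation*}
as required.
\qed

\begin{remark}
  Exchanging the two coordinates in the proof of Theorem~\ref{thm:parts} gives
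  $\int_{X_D}T\wedge\omega_2=\chi(X_D)$.  The ratio of this to
  $\int_{X_D}T\wedge\omega_1$ is $1/2$, in agreement with the value of the second
  Lyapunov exponent found in \cite{bainbridge07}.
\end{remark}

\begin{thebibliography}{McM07b}

\bibitem[Bai07]{bainbridge07}
M.~Bainbridge.
\newblock Euler characteristics of Teichm\"uller curves in genus two.
\newblock {\em Geom. Topol.} 11 (2007), 1887--2073.

\bibitem[Bai10]{bainbridge10}
M.~Bainbridge.
\newblock Billiards in L-shaped tables with barriers.
\newblock {\em Geom. Funct. Anal.} 20 (2010), 299--356.  arXiv:0705.3271.

\bibitem[BL04]{bl}
C.~Birkenhake and H.~Lange.
\newblock {\em Complex Abelian Varieties}.
\newblock Second edition, Springer, 2004.

\bibitem[dJ07]{dejong}
R.~de~Jong.
\newblock Gauss map on the theta divisor and Green's functions.
\newblock arXiv:0705.0098.

\bibitem[Fal84]{faltings}
G.~Faltings.
\newblock Calculus on arithmetic surfaces.
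\newblock {\em Ann. of Math.} 119 (1984), 387--424.

\bibitem[GH78]{gh}
P.~Griffiths and J.~Harris.
\newblock {\em Principles of Algebraic Geometry}.
\newblock Wiley, 1978.

\bibitem[Hir73]{hirzebruch}
F.~Hirzebruch.
\newblock Hilbert modular surfaces.
\newblock {\em Enseign. Math.} 19 (1973), 183--281.

\bibitem[McM03]{mcmullen03}
C.~T. McMullen.
\newblock Billiards and Teichm\"uller curves on Hilbert modular surfaces.
\newblock {\em J. Amer. Math. Soc.} 16 (2003), 857--885.

\bibitem[McM07a]{mcmullen07a}
C.~T. McMullen.
\newblock Dynamics of $\SL_2(\reals)$ over moduli space in genus two.
\newblock {\em Ann. of Math.} 165 (2007), 397--456.

\bibitem[McM07b]{mcmullen07b}
C.~T. McMullen.
\newblock Foliations of Hilbert modular surfaces.
\newblock {\em Amer. J. Math.} 129 (2007), 183--215.

\bibitem[Mok91]{mok}
N.~Mok.
\newblock Aspects of K\"ahler geometry on arithmetic varieties.
\newblock In {\em Several Complex Variables and Complex Geometry, Part 2}, Proc. Sympos.
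  Pure Math. 52, Amer. Math. Soc., 1991, 335--396.

\bibitem[MZ16]{mz}
M.~M\"oller and D.~Zagier.
\newblock Modular embeddings of Teichm\"uller curves, derivatives of modular forms, and
  generalized Picard--Fuchs equations.
\newblock {\em Compos. Math.} 152 (2016), 2269--2349.  arXiv:1503.05690.

\bibitem[Ngu25]{nguyen}
D.-M. Nguyen.
\newblock Intersection theory and Siegel--Veech constants for Prym eigenform loci in
  $\Omega\mathcal{M}_3(2,2)^{\mathrm{odd}}$.
\newblock arXiv:2510.23333.

\bibitem[vdG88]{vdg}
G.~van~der Geer.
\newblock {\em Hilbert Modular Surfaces}.
\newblock Springer, 1988.

\bibitem[Vee90]{veech}
W.~A. Veech.
\newblock Moduli spaces of quadratic differentials.
\newblock {\em J. Analyse Math.} 55 (1990), 117--171.

\bibitem[Wil17]{wilms}
R.~Wilms.
\newblock New explicit formulas for Faltings' delta-invariant.
\newblock {\em Invent. Math.} 209 (2017), 481--539.  arXiv:1605.00847.

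\end{thebibliography}

\end{document}
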